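\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tl}{\mathtt{l}}
\newcommand{\tm}{\mathtt{m}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oW}{\overline{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
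\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Koszul duality for bocses without directedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Bodzenta and J. K\"ulshammer proved that the Koszul dual of a directed bocs describes the Ringel dual of the corresponding quasi-hereditary algebra. We determine how far this extends when directedness is dropped. For every elementary normal bocs whose coring is projective on the right, we give a basis of the Koszul dual algebra and compute the right algebra of the Koszul dual bocs. We also construct a reduced Koszul dual, which is regular. A numerical criterion decides when an elementary dual bocs with projective kernel exists, and whenever there is one, the reduced Koszul dual is one. On regular bocses the construction gives an involution. As an application, Ringel duality is Koszul duality for all mixed stratified algebras.
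\end{abstract}

\maketitle

\section{Introduction}

A bocs $\fA=(A,V)$ is an algebra $A$ together with an $A$-coring $V$. It determines two overrings of $A$, the right algebra $R$ and the left algebra $L$ of W. Burt and M. Butler \cite{BB91}. By a theorem of S. Koenig, J. K\"ulshammer and S. Ovsienko \cite{KKO14}, the quasi-hereditary algebras are, up to Morita equivalence, the right algebras of directed bocses. The standard modules are then induced from the simple $A$-modules, and $L$ is Morita equivalent to the Ringel dual \cite{Rin91} of $R$.

Carrying out a proposal of Ovsienko, A. Bodzenta and J. K\"ulshammer \cite{BK18} attached to a directed normal bocs a Koszul dual bocs $\fA^!$. It is a truncation of the dual bar construction of the DG algebra $T_A(\oV)$, where $\oV$ is the kernel of the counit. Their main theorem says that the right algebra of $\fA^!$ is Morita equivalent to $L$. The proof uses exceptional collections and the standardisation theorem of Dlab and Ringel, and so depends on directedness. Moreover, $\fA^!$ need not be regular, and the construction is not an involution.

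Since then, bocses have been constructed for standardly stratified algebras by R. Bautista, E. P\'erez and L. Salmer\'on \cite{BPS23} and by Y. Goto \cite{Got22}. Ringel duality has been developed for mixed stratified algebras \cite{BS24} and for DG analogues of standardly stratified algebras \cite{AT26}, and it has been compared with duality of corings in \cite{BCKK26}. To our knowledge, the main theorem of \cite{BK18} has remained confined to directed bocses. Our first result needs neither directedness nor a projective kernel. We work over any field $\kk$, write $\DD$ for the $\kk$-dual, and call a finite dimensional bocs elementary if $A=\LL\oplus\rad A$ with $\LL=\kk^{\mathtt{n}}$.

\begin{thm*}[Theorem \ref{thm:basis}]
Let $\fA=(A,V)$ be an elementary normal bocs such that $V$ is a projective right $A$-module. Let $J=\rad A$ and let $X$ be the tensor algebra of $\DD(\oV J)$ over $\LL$. Then $\fA^!=(B,W)$ is a normal bocs with projective kernel. Its module category is equivalent to the category of $L$-modules which are projective over $A$, and
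\[
B\cong\bigl(\LL\oplus\DD(\oV/\oV J)\bigr)\otimes_\LL X,\qquad R_{\fA^!}\cong\End_L(L\otimes_\LL X)^{\op},
\]
as $\LL$-bimodules and as algebras, respectively. In particular, $R_{\fA^!}$ is Morita equivalent to $L$ if and only if some tensor power of $\oV J$ over $\LL$ vanishes.
\end{thm*}

The last condition holds for directed bocses. When it fails, one may still hope for some other finite dimensional dual bocs. To make this precise, let $\Lambda$ be a finite dimensional algebra and let $\Delta(\mathtt{1}),\dots,\Delta(\mathtt{n})$ be arbitrary non-zero finite dimensional $\Lambda$-modules. We say that an elementary bocs with projective kernel \emph{realises} $(\Lambda,\Delta)$ if its right algebra is Morita equivalent to $\Lambda$ in such a way that the modules induced from simple modules become the $\Delta(\ti)$. A dual of $\fA$ should realise $L$ together with the $L$-modules $Ae_\ti$. The following theorem decides all such questions.

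\begin{thm*}[Corollary \ref{cor:realisation}]
The pair $(\Lambda,\Delta)$ is realised by a bocs if and only if there is a projective generator $P$ of $\modu\Lambda$ with a $\Delta$-filtration, in which $\Delta(\tl)$ occurs $m_\tl$ times, such that for all $\ti$
\[
\dim\Hom_\Lambda(P,\Delta(\ti))>\sum_{\tl}\bigl(\dim\Hom_\Lambda(\Delta(\tl),\Delta(\ti))-\delta_{\ti\tl}\bigr)m_\tl .
\]
In this case it is realised by a regular bocs, which is unique up to isomorphism.
\end{thm*}

We call such pairs \emph{positive}, and we call $\fA$ positive if $(L,(Ae_\ti)_\ti)$ is. The regular bocs comes from an explicit quotient of the Koszul dual algebra. We call it the reduced Koszul dual $\fA^!_\red$.

\begin{thm*}[Theorems \ref{thm:reduced} and \ref{thm:involution}]
Let $\fA$ be an elementary normal bocs with projective kernel. The pair $(L,(Ae_\ti)_\ti)$ is realised by some bocs if and only if $\fA$ is positive, and then $\fA^!_\red$ is the regular bocs realising it. If $\fA$ is positive and regular, then $(\fA^!_\red)^!_\red\cong\fA$.
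\end{thm*}

Positivity cannot be omitted: Example \ref{ex:none} is a regular normal bocs without a dual in this sense. On the other hand, it covers all the mixed stratified algebras of \cite{ADL98,BS24}, with arbitrary strata and signs.

\begin{thm*}[Theorem \ref{thm:stratified}]
Let $\kk$ be algebraically closed. Every mixed stratified algebra, with its standard modules, is realised by a regular normal bocs $\fA$. The Koszul dual $\fA^!$ is finite dimensional, its right algebra is Morita equivalent to the Ringel dual, and $\fA^!_\red$ is the regular bocs of the Ringel dual.
\end{thm*}

Example \ref{ex:cycle} shows that there are positive bocses which come from no stratification.

Several ingredients are due to others. The definition of $\fA^!$ and the description of its modules by a Maurer--Cartan equation are taken from \cite{BK18}. We read this equation as describing comodules, using the correspondence between comodules and flat connections \cite{BW03,Brz13}. The reduced dual algebra is a version of the hull in the noncommutative deformation theory of O. A. Laudal \cite{Lau02}. It is cut out by a choice of gauge as in the construction of the Kuranishi space \cite{GM90}, and this replaces the stepwise regularisation of \cite{KR75}. For quasi-hereditary algebras, the difference of the two sides of our inequality underlies the multiplicity formula of T. Conde \cite{Con21}. Uniqueness of regular bocses is due to J. K\"ulshammer and V. Miemietz \cite{KM21} in the quasi-hereditary case, and A. Rodriguez Rasmussen \cite{RR24} proved stronger and more general uniqueness results. We include a proof in the form needed for the involution.

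Section \ref{sec:notation} fixes notation and Section \ref{sec:bocses} collects facts on bocses. In Section \ref{sec:koszul} we define the Koszul dual bocs, and in Section \ref{sec:basis} we compute its right algebra. Section \ref{sec:reduced} constructs the reduced Koszul dual and proves the numerical criterion. Section \ref{sec:involution} treats the involution, and Section \ref{sec:applications} contains the application to stratified algebras and two examples with oriented cycles.

\section{Notation}\label{sec:notation}

Throughout, $\kk$ is a field and $\LL=\kk^{\mathtt{n}}$ has primitive idempotents $e_{\mathtt{1}},\dots,e_{\mathtt{n}}$. Unadorned tensor products are over $\LL$, and $\LL[E]$ is the tensor algebra of an $\LL$-bimodule $E$. If $E$ is finite dimensional, then $\DD E=\Hom_\kk(E,\kk)$ is a bimodule with $e_\tl(\DD E)e_\ti=\DD(e_\ti Ee_\tl)$. There are canonical isomorphisms
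\[
p\colon\DD(E\otimes E')\to\DD E'\otimes\DD E,\qquad \Hom_\LL(Y,E\otimes Z)\cong\Hom_\LL(\DD E\otimes Y,Z).
\]

An \emphbf{$\LL$-algebra} is a $\kk$-algebra containing $\LL$ as a unital subalgebra. It is \emphbf{elementary} if it is finite dimensional and $\LL$ is a complement to its radical. Its simple modules are then $S(\ti)=\LL e_\ti$. We write $\Mod\Lambda$ for the category of all left $\Lambda$-modules and $\modu\Lambda$ for the finite dimensional ones. The dimensions of $\Hom$ and $\Ext^1$ are denoted by $\hom$ and $\ext$. For a family $\Delta$ of modules, $\cF(\Delta)$ is the category of modules having a finite filtration with factors in $\Delta$.

\section{Bocses and their left and right algebras}\label{sec:bocses}

We recall what we need from \cite{BB91}, \cite{BW03} and \cite[Section 10]{KKO14}.

\begin{defn}
\begin{enumerate}[(i)]
\item A \emphbf{bocs} $\fA=(A,V)$ is an $\LL$-algebra $A$ with an $A$-coring $V$. The comultiplication is $\mu$, the counit is $\varepsilon$, and $\oV=\ker\varepsilon$. Isomorphisms of bocses are required to fix $\LL$.
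\item The bocs is \emphbf{finite dimensional} if $A$ and $V$ are, and \emphbf{elementary} if moreover $A$ is elementary. It has \emphbf{projective kernel} if $\varepsilon$ is surjective and $\oV$ is a projective bimodule.
\item A \emphbf{normal} bocs is a bocs with a chosen \emphbf{grouplike} $\omega\in V$. By this we mean that $\mu(\omega)=\omega\otimes\omega$, $\varepsilon(\omega)=1$, and $e_\ti\omega=\omega e_\ti$ for all $\ti$.
\item The category $\Mod\fA$ is the Kleisli category of the comonad $V\otimes_A-$. Its objects are the $A$-modules, and
\[
\Hom_\fA(M,N)=\Hom_A(V\otimes_AM,N)=\Hom_{A\otimes_\kk A^{\op}}(V,\Hom_\kk(M,N)).
\]
\item The \emphbf{right algebra} is $R_\fA=\End_\fA(A)^{\op}=\Hom_A(V,A)$. The \emphbf{left algebra} is $L_\fA=\End_{\fA^{\op}}(A)=\Hom_{A^{\op}}(V,A)$. Thus $L_{\fA^{\op}}=R_\fA^{\op}$.
\end{enumerate}
\end{defn}

The functor $\DD$ is a duality between $\modu\fA$ and $\modu\fA^{\op}$. The next lemma is part of Burt--Butler theory.

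\begin{lem}\label{lem:BB}
Let $\fB=(B,W)$ be an elementary bocs with projective kernel $\oW\cong\bigoplus_{\ti,\tl}(Be_\ti\otimes_\kk e_\tl B)^{d_{\ti\tl}}$ and right algebra $R$. Put $\Delta(\ti)=R\otimes_BS(\ti)$.
\begin{enumerate}[(i)]
\item $R$ is a projective right $B$-module, and $R\otimes_B-$ extends to a fully faithful functor $\modu\fB\to\modu R$. The maps $\Ext^1_B(M,N)\to\Ext^1_R(R\otimes_BM,R\otimes_BN)$ are surjective.
\item $\hom_R(Re_\tm,\Delta(\ti))=\delta_{\ti\tm}+\sum_\tl d_{\ti\tl}\dim e_\tl Be_\tm$.
\item $\hom_R(\Delta(\tl),\Delta(\ti))\leq\delta_{\ti\tl}+d_{\ti\tl}$, with equality if and only if the map $\Ext^1_B(S(\tl),S(\ti))\to\Ext^1_R(\Delta(\tl),\Delta(\ti))$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
As a left module, $W\cong B\oplus\oW$ is projective. Hence $R_B$ is projective, $R\otimes_BN\cong\Hom_B(W,N)$, and there is an exact sequence of $B$-modules
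\[
0\to N\to R\otimes_BN\to\Hom_B(\oW,N)\to0 .
\]
Its last term is injective, and for $N=S(\ti)$ it is $\bigoplus_\tl\DD(e_\tl B)^{d_{\ti\tl}}$. This gives (ii). For (i) and (iii), apply $\Hom_B(M,-)$ and use $\Ext^j_B(M,R\otimes_BN)\cong\Ext^j_R(R\otimes_BM,R\otimes_BN)$.
\end{proof}

\begin{defn}\label{def:realise}
Let $\fB=(B,W)$ be an elementary bocs with projective kernel. Let $\Lambda$ be a finite dimensional algebra and $\Delta=(\Delta(\mathtt{1}),\dots,\Delta(\mathtt{n}))$ a family of non-zero objects of $\modu\Lambda$.
\begin{enumerate}[(i)]
\item $\fB$ is \emphbf{regular} if equality holds in Lemma \ref{lem:BB}(iii) for all $\ti,\tl$.
\item $\fB$ \emphbf{realises} $(\Lambda,\Delta)$ \emphbf{via} a $\Lambda$-$R_\fB$-bimodule $\Pi$ if $\Pi\otimes_{R_\fB}-$ is a Morita equivalence and $\Pi\otimes_BS(\ti)\cong\Delta(\ti)$ for all $\ti$.
\item Put $w_{\ti\tl}=\hom_\Lambda(\Delta(\tl),\Delta(\ti))-\delta_{\ti\tl}$. The pair $(\Lambda,\Delta)$ is \emphbf{positive} if some projective generator $P$ of $\modu\Lambda$ has a $\Delta$-filtration whose multiplicities $m_\tl$ satisfy
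\begin{equation}\label{eq:positive}
\hom_\Lambda(P,\Delta(\ti))>\sum_\tl w_{\ti\tl}m_\tl\qquad\text{for all }\ti .
\end{equation}
\end{enumerate}
\end{defn}

Regular bocses, and bocses realising a pair, are thus always elementary with projective kernel. For directed bocses our notion of regularity is the usual one, see \cite[Section 9]{BK18}. By the duality $\DD$, the opposite of a regular bocs is regular.

\begin{cor}\label{cor:necessary}
If $(\Lambda,\Delta)$ is realised by a bocs, then it is positive.
\end{cor}

\begin{proof}
We may assume $\Lambda=R$. A composition series of $B$ induces a $\Delta$-filtration of $P=R$ with $m_\tl=\dim e_\tl B$. By Lemma \ref{lem:BB},
\begin{equation}\label{eq:count}
\hom_R(R,\Delta(\ti))=1+\sum_\tl d_{\ti\tl}m_\tl\geq1+\sum_\tl w_{\ti\tl}m_\tl ,
\end{equation}
with equality if the bocs is regular.
\end{proof}

Now let $\fA=(A,V)$ be a finite dimensional bocs with $V_A$ projective, and let $L=L_\fA$. Then left $L$-modules are the same as left $V$-comodules: a coaction $\rho\colon M\to V\otimes_AM$ corresponds to the action $l\cdot m=(l\otimes1)\rho(m)$, see \cite[Section 19]{BW03}. A coaction on the left module $A$ has the form $a\mapsto a\omega$. The comodule axioms say that $\mu(\omega)=\omega\otimes\omega$ and $\varepsilon(\omega)=1$, and all $Ae_\ti$ are subcomodules precisely if $\omega$ commutes with $\LL$. So a grouplike is the same as an $L$-module structure on $A$ which extends the regular $A$-action and preserves each $Ae_\ti$. The action is $l\cdot a=l(a\omega)$. Dually, if ${}_AV$ is projective, a grouplike is the same as a compatible right $R_\fA$-module structure on each $e_\ti A$, given by $a\cdot r=r(\omega a)$.

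\begin{defn}
A finite dimensional normal bocs $\fA=(A,V)$ with $V_A$ projective is \emphbf{positive} if the pair $(L_\fA,(Ae_\ti)_\ti)$ is positive.
\end{defn}

Fix a grouplike $\omega$. Following Roiter \cite{Roi80}, the maps
\[
\partial_0(a)=a\omega-\omega a,\qquad\partial_1(v)=\mu(v)-\omega\otimes v-v\otimes\omega
\]
extend to a differential $\partial$ on the graded algebra $\cU=\bigoplus_{j\geq0}\oV^{\otimes_Aj}$. A counital map $\rho\colon M\to V\otimes_AM$ can be written as $\rho(m)=\omega\otimes m+d(m)$ with $d(m)\in\oV\otimes_AM$. It is $A$-linear if and only if $d(am)=\partial_0(a)\otimes m+a\,d(m)$. In that case it is coassociative if and only if $(\partial_1\otimes1-1\otimes d)d=0$. Therefore the $L$-module structures on an $A$-module $M$ correspond to the differentials $d$ making $\cU\otimes_AM$ a DG $\cU$-module, and $L$-linear maps correspond to morphisms of DG modules.

\section{The Koszul dual bocs}\label{sec:koszul}

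In Sections \ref{sec:koszul}--\ref{sec:reduced}, $\fA=(A,V)$ is a finite dimensional normal bocs with $V_A$ projective, and $L$ is its left algebra. Let $m_l$, $m_r$ and $m_{\oV}$ be the multiplication maps of $\cU$ on $A\otimes\oV$, $\oV\otimes A$ and $\oV\otimes\oV$. As in \cite[Section 8]{BK18}, let $B$ be the quotient of $\LL[\DD\oV]$ by the ideal generated by the image of
\[
\DD\partial_1+p\,\DD m_{\oV}\colon\DD(\oV\otimes_A\oV)\to\DD\oV\oplus(\DD\oV\otimes\DD\oV).
\]
Let $\fm\subset B$ be the ideal generated by $\DD\oV$, so that $B/\fm=\LL$. We regard the $S(\ti)$ as $B$-modules.

A $B$-module is an $\LL$-module $Y$ with an $\LL$-linear map $c_Y\colon Y\to\oV\otimes Y$ such that
\begin{equation*}\tag{$\dagger$}
(\partial_1\otimes1)c_Y+(m_{\oV}\otimes1)(1\otimes c_Y)c_Y=0 ,
\end{equation*}
where $\xi\in\DD\oV$ acts as $(\xi\otimes1)c_Y$. Equation $(\dagger)$ says exactly that
\[
d_Y(u\otimes y)=\partial(u)\otimes y-(-1)^{|u|}u\,c_Y(y)
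\]
is a differential on $\cU\otimes Y$. Hence \emph{the $B$-module structures on $Y$ are in bijection with the $L$-module structures on the $A$-module $A\otimes Y$}. We denote this $L$-module by $F(Y)$. The functor $F\colon\Mod B\to\Mod L$ is exact, $F(Y)\cong F(B)\otimes_BY$, and $F(S(\ti))=Ae_\ti$.

For $B$-modules $Y,Z$, let $\cH(Y,Z)$ be the Hom complex from $\cU\otimes Y$ to $\cU\otimes Z$ over $\cU$, with differential $D$. Thus $\cH^j(Y,Z)=\Hom_\LL(Y,\cU^j\otimes Z)$, and in degree zero
\begin{equation*}\tag{$\dagger\dagger$}
Df=(\partial_0\otimes1)f-(m_l\otimes1)(1\otimes c_Z)f+(m_r\otimes1)(1\otimes f)c_Y .
\end{equation*}
We have
\begin{equation}\label{eq:H}
H^0\cH(Y,Z)=\Hom_L(FY,FZ),\qquad H^1\cH(Y,Z)=\Ext^1_L(FY,FZ).
\end{equation}
For the second equality, note that an extension of $FY$ by $FZ$ splits over $A$. So it is given by a differential $\left(\begin{smallmatrix}d_Z&-g\\0&d_Y\end{smallmatrix}\right)$ with $g\in\cH^1(Y,Z)$ and $Dg=0$, and changing the splitting changes $g$ by a coboundary. By $(\dagger\dagger)$, a map $1\otimes g\colon FY\to FZ$ is $L$-linear if and only if $g$ is $B$-linear.

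Let $B'$ be the quotient of $B$ by an ideal contained in $\fm$. Let $W'$ be the cokernel of the bimodule map
\begin{align*}
B'\otimes\DD\oV\otimes B'&\to B'\otimes\DD A\otimes B',\\
1\otimes\xi\otimes1&\mapsto1\otimes\DD\partial_0(\xi)\otimes1-p\,\DD m_l(\xi)\otimes1+1\otimes p\,\DD m_r(\xi).
\end{align*}
This map induces $(\dagger\dagger)$. Hence, naturally in the $B'$-modules $Y$ and $Z$,
\begin{equation}\label{eq:W}
\Hom_{B'}(W'\otimes_{B'}Y,Z)\cong\Hom_L(FY,FZ).
\end{equation}
Consider the category with objects the $B'$-modules and morphism spaces $\Hom_L(FY,FZ)$. By \eqref{eq:W}, the functor from $\Mod B'$ to this category has the left adjoint $Y\mapsto W'\otimes_{B'}Y$. So $W'\otimes_{B'}-$ is a comonad, $(B',W')$ is a bocs, and $F$ extends to a fully faithful functor $\Mod(B',W')\to\Mod L$. The comultiplication and counit are dual to the multiplication and unit of $A$.

If $A$ is elementary, the sum of the characters of the modules $S(\ti)$ is an element of $\DD A$. Its image $\omega^!\in W'$ is a grouplike, and for every morphism $f$ in $\Mod(B',W')$
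\begin{equation}\label{eq:omega}
f(\omega^!)=\LL\otimes_AF(f).
\end{equation}

\begin{defn}
The bocs $\fA^!=(B,W)$ obtained for $B'=B$ is the \emphbf{Koszul dual} of $\fA$.
\end{defn}

\begin{rmk}\label{rmk:op}
For directed $\fA$, these are the generators and relations of the Koszul dual bocs in \cite[Sections 7 and 8]{BK18}. Passing to $\fA^{\op}$ reverses all tensor products, exchanges $m_l$ with $m_r$, and changes the sign of $\partial_0$. So if $V$ is projective on both sides, the presentations show that $(\fA^{\op})^!=(\fA^!)^{\op}$, and likewise for each $(B',W')$. In particular, the Ringel dual bocs $((\fA^{\op})^!)^{\op}$ of \cite{BK18} is $\fA^!$.
\end{rmk}

Let $C\subseteq\oV$ be an $\LL$-subbimodule with annihilator $C^\perp\subseteq\DD\oV$, and put $B_C=B/(C^\perp)$. The $B_C$-modules are the $B$-modules with $c_Y(Y)\subseteq C\otimes Y$. For two such modules let $\cQ(Y,Z)$ be the complex
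\[
\Hom_\LL(Y,(A/\LL)\otimes Z)\to\Hom_\LL(Y,(\oV/C)\otimes Z)
\]
in degrees $0$ and $1$ induced by $D$, and put $G(Y,Z)=H^0\cQ(Y,Z)$.

\begin{lem}\label{lem:sequence}
For $B_C$-modules $Y,Z$ there is a natural exact sequence
\begin{multline*}
0\to\Hom_B(Y,Z)\to\Hom_L(FY,FZ)\to G(Y,Z)\\
\to\Ext^1_{B_C}(Y,Z)\to\Ext^1_L(FY,FZ)\to H^1\cQ(Y,Z),
\end{multline*}
in which the maps between $\Hom$-spaces and between $\Ext$-spaces are induced by $F$.
\end{lem}

\begin{proof}
By $(\dagger\dagger)$, the spaces $\cK^0=\Hom_\LL(Y,Z)$, $\cK^1=\Hom_\LL(Y,C\otimes Z)$ and $\cK^j=\cH^j(Y,Z)$ for $j\geq2$ form a subcomplex of $\cH(Y,Z)$ with quotient $\cQ(Y,Z)$. We have $H^0\cK=\Hom_B(Y,Z)$. An extension of $B_C$-modules splits over $\LL$, so the argument for \eqref{eq:H} gives $H^1\cK=\Ext^1_{B_C}(Y,Z)$. Now take the long exact cohomology sequence.
\end{proof}

\begin{prop}\label{prop:kernel}
If $A$ is elementary with radical $J$, then $\fA^!$ is a normal bocs with projective kernel $\oW\cong B\otimes\DD J\otimes B$. The functor $F$ is an equivalence from $\Mod\fA^!$ to the category of $L$-modules which are projective over $A$.
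\end{prop}

\begin{proof}
The second claim holds because every projective $A$-module has the form $A\otimes Y$. For the first, Lemma \ref{lem:sequence} with $C=\oV$ and $Y=B$ gives exact sequences
\[
0\to Z\xrightarrow{\Hom(\varepsilon,Z)}\Hom_B(W,Z)\to\Hom_\LL(B,J\otimes Z)\to0 .
\]
As $Z$ is arbitrary, $\varepsilon$ is surjective, and hence split as a map of left modules. So $\Hom_B(\oW,Z)\cong\Hom_B(B\otimes\DD J\otimes B,Z)$, naturally in $Z$ and compatibly with right multiplication on $Y=B$. The claim follows by Yoneda's lemma.
\end{proof}

\section{The right algebra of the Koszul dual bocs}\label{sec:basis}

In this section $A$ is elementary with radical $J$. Choose an $\LL$-bimodule complement $E$ to $\oV J$ in $\oV$. The right module $\oV$ is a summand of $V=\omega A\oplus\oV$, hence projective, and so multiplication identifies $E\otimes A$ with $\oV$. Consequently
\[
\DD\oV=N\oplus\DD(\oV J),\qquad\text{where }N=\DD E\text{ and }\DD(\oV J)=\DD J\otimes N .
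\]
Put $X=\LL[\DD(\oV J)]$.

\begin{thm}\label{thm:basis}
Let $\fA$ be an elementary normal bocs with $V_A$ projective.
\begin{enumerate}[(i)]
\item The multiplication map $\pi\colon X\oplus(N\otimes X)\to B$ is bijective.
\item $F(B)\cong L\otimes X$ as $L$-modules. Hence $R_{\fA^!}\cong\End_L(L\otimes X)^{\op}$.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\fA^!$ is finite dimensional;
\item $R_{\fA^!}$ is Morita equivalent to $L$;
\item $(\oV J)^{\otimes r}=0$ for some $r$, that is, the quiver having an arrow $\tl\to\ti$ whenever $e_\ti\oV Je_\tl\neq0$ has no oriented cycle.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
For $\nu\in N$ let $l_\nu\in L$ be the right $A$-linear map with $l_\nu(\omega)=0$ and $l_\nu(u)=\nu(u)e_\tl$ for $u\in Ee_\tl$. Since $V=(\LL\omega\oplus E)\otimes A$, we obtain
\[
L=A\oplus(A\otimes N)
\]
as $A$-$\LL$-bimodules, where $a\otimes\nu$ corresponds to $al_\nu$. Choose a basis $(a_t)$ of $J$ adapted to the spaces $e_\ti Je_\tl$, with dual basis $(\wh a_t)$, and put $\nu^t=\wh a_t\otimes\nu\in\DD(\oV J)$. For any $B$-module $Z$, the coaction on $F(Z)$ sends $1\otimes z$ to $\omega\otimes z-c_Z(z)$. Therefore
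\begin{equation}\label{eq:action}
l_\nu\cdot(1\otimes z)=-1\otimes\nu z-\sum_ta_t\otimes\nu^tz .
\end{equation}
In particular, the action of $\DD\oV$ on $Z$ can be read off from the left hand side.

Let $Y=X\oplus(N\otimes X)$. Define an $A$-linear map $\Theta\colon A\otimes Y\to L\otimes X$ by
\[
\Theta(1\otimes x)=1\otimes x,\qquad\Theta(1\otimes\nu\otimes x)=-l_\nu\otimes x-\sum_ta_t\otimes\nu^tx,
\]
where $\nu^tx$ is the product in $X$. Both sides decompose as $(A\otimes X)\oplus(A\otimes N\otimes X)$, and $\Theta$ is triangular with diagonal entries $1$ and $-1$. So $\Theta$ is bijective. Transporting the $L$-module structure along $\Theta$ makes $Y$ a $B$-module with $F(Y)\cong L\otimes X$. In $F(Y)$ we have
\[
l_\nu\cdot(1\otimes x)=\Theta^{-1}(l_\nu\otimes x)=-1\otimes(\nu\otimes x)-\sum_ta_t\otimes\nu^tx .
\]
Comparison with \eqref{eq:action} shows that $\nu\cdot x=\nu\otimes x$, and that $\DD(\oV J)$ acts on $X\subseteq Y$ by left multiplication. Thus $\pi(y)\cdot1=y$ for all $y\in Y$, and $\pi$ is injective.

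Next, let $f\colon L\otimes X\to F(B)$ be the $L$-linear map with $f(1\otimes x)=1\otimes\pi(x)$. Applying \eqref{eq:action} to $Z=B$ gives
\[
f\Theta(1\otimes\nu\otimes x)=-l_\nu\cdot(1\otimes\pi(x))-\sum_ta_t\otimes\nu^t\pi(x)=1\otimes\nu\pi(x).
\]
Hence $f\Theta=1\otimes\pi$. This map is $L$-linear, so $\pi$ is $B$-linear. Since $\pi(1)=1$, it is surjective. Thus $\pi$ is an isomorphism of $B$-modules, which proves (i) and, as $F$ is fully faithful on $\Mod\fA^!$, also (ii).

By (i), each of (a) and (c) says that $X$ is finite dimensional. In that case $L\otimes X$ is a finitely generated projective module having $L$ as a summand, and (b) follows. Otherwise $L\otimes X$ is an infinite direct sum of non-zero modules. Its endomorphism ring is then not artinian, so (b) fails.
\end{proof}

If $\fA$ is directed, all arrows in (c) are increasing. So Theorem \ref{thm:basis} contains the main theorem of \cite{BK18}, and it also identifies the Morita representative which occurs there.

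\begin{ex}\label{ex:running}
Take the running example of \cite{BK18}. It has solid arrows $a\colon\mathtt{1}\to\mathtt{2}$, $b\colon\mathtt{2}\to\mathtt{3}$, $c\colon\mathtt{1}\to\mathtt{3}$ and dashed arrows $\varphi,\psi,\chi$ parallel to them, with $\partial(c)=\psi a+b\varphi$ and $\partial(\chi)=\psi\varphi$. Here $\oV J=\kk\,\psi a$, and $E$ is spanned by $\varphi,\psi,\chi,b\varphi$. So $B$ has the basis $e_{\mathtt{1}},e_{\mathtt{2}},e_{\mathtt{3}},\wh{\psi a},\wh\varphi,\wh\psi,\wh\chi,\wh{b\varphi}$, and $R_{\fA^!}\cong\End_L(L\oplus Le_{\mathtt{1}})^{\op}$. By Proposition \ref{prop:kernel}, the kernel of $(\fA^!)^!$ has five generators. That of $\fA$ has three, so the two bocses are not isomorphic.
\end{ex}

\section{Reducing the Koszul dual bocs}\label{sec:reduced}

We no longer assume that $A$ is elementary. Put $\Delta(\ti)=Ae_\ti$, viewed as an $L$-module, and let $w_{\ti\tl}$ be as in Definition \ref{def:realise}. Choose an $\LL$-subbimodule $C$ with
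\[
\oV=C\oplus\partial_0(A).
\]
For $r\geq1$ let $B_r=B/((C^\perp)+\fm^r)$. This is an elementary algebra. Let $\cS$ be the union of the categories $\modu B_r$. It is closed under extensions in $\Mod B_C$.

\begin{defn}
Suppose that the dimensions of the $B_r$ are bounded, and let $B_\red$ be their common value for large $r$. The bocs $\fA^!_\red=(B_\red,W_\red)$ attached to $B'=B_\red$ in Section \ref{sec:koszul} is the \emphbf{reduced Koszul dual} of $\fA$.
\end{defn}

In this case $\cS=\modu B_\red$, and $\Ext^1$ between objects of $\cS$ is the same over $B_\red$ and over $B_C$.

\begin{lem}\label{lem:nilpotent}
\begin{enumerate}[(i)]
\item On $\cS$, the functor $G$ is exact in each variable and the maps $\Ext^1_{B_C}(Y,Z)\to\Ext^1_L(FY,FZ)$ are surjective. They are bijective if $Y$ and $Z$ are simple.
\item Every $L$-module having a $\Delta$-filtration with multiplicities $m_\tl$ is isomorphic to $F(Y)$ for some $Y\in\cS$ with $\dim e_\tl Y=m_\tl$.
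\item If $Y\in\cS$ and $F(Y)$ is a projective $L$-module, then
\[
\hom_B(Y,S(\ti))-\ext_{B_C}(Y,S(\ti))=\hom_L(FY,\Delta(\ti))-\sum_\tl w_{\ti\tl}\dim e_\tl Y .
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $Y$ and $Z$ are simple, then $c_Y=c_Z=0$ and $D$ is induced by $\partial$. The map $A/\LL\to\oV/C$ induced by $\partial_0$ is surjective, so $H^1\cQ(Y,Z)=0$. The terms of $\cQ$ are exact in each variable. By induction on lengths, $H^1\cQ$ vanishes on all of $\cS$, and so $G$ is exact. Surjectivity on $\Ext^1$ now follows from Lemma \ref{lem:sequence}. For simple modules the map $H^1\cK\to H^1\cH$ is injective because $C\cap\partial_0(A)=0$. This proves (i), and (ii) follows by induction on the length of the filtration.

By (i) and Lemma \ref{lem:sequence}, $\dim G(S(\tl),S(\ti))=w_{\ti\tl}$. Hence $\dim G(Y,S(\ti))=\sum_\tl w_{\ti\tl}\dim e_\tl Y$, and (iii) is the alternating sum of dimensions in Lemma \ref{lem:sequence}.
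\end{proof}

\begin{lem}\label{lem:redkernel}
If $\fA^!_\red$ is defined, then it has projective kernel.
\end{lem}

\begin{proof}
Write $(B',W')=\fA^!_\red$ and let $Y,Z\in\modu B'$. As in the proof of Proposition \ref{prop:kernel}, the counit is surjective and $\Hom_{B'}(\oW',Z)\cong G(B',Z)$ as $B'$-modules. Since $G(B',-)$ is exact, $\oW'$ is a projective left module. Since $G(-,Z)$ is exact, it is represented by $G(B',Z)$, which is therefore injective.

Choose an exact sequence of bimodules $0\to K\to Q\to\oW'\to0$ with $Q$ finitely generated projective. By the above,
\[
0\to\Hom_{B'}(\oW',Z)\to\Hom_{B'}(Q,Z)\to\Hom_{B'}(K,Z)\to0
\]
is exact and splits. Applying $\Hom_{B'}(Y,-)$ shows that every bimodule map $K\to\Hom_\kk(Y,Z)$ extends to $Q$. So the bimodule $\oW'$ has no non-trivial extensions by $\Hom_\kk(Y,Z)$. Every simple bimodule over the elementary algebra $B'$ has this form. Hence $\oW'$ is projective.
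\end{proof}

\begin{thm}\label{thm:reduced}
Let $\fA$ be a finite dimensional normal bocs with $V_A$ projective. The pair $(L,\Delta)$ is realised by a bocs if and only if it is positive. In this case:
\begin{enumerate}[(i)]
\item $\fA^!_\red$ is defined, is regular, and realises $(L,\Delta)$ via $\Pi=F(B_\red)$.
\item If a regular bocs $\wt\fB$ realises $(L,\Delta)$ via $\wt\Pi$, then there is an isomorphism $\wt\fB\cong\fA^!_\red$ under which the bimodules $\wt\Pi$ and $\Pi$ become isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Positivity is necessary by Corollary \ref{cor:necessary}. Assume that it holds.

(i) Let $P$ satisfy \eqref{eq:positive}. By Lemma \ref{lem:nilpotent}, $P\cong F(Y)$ for some $Y\in\cS$ with
\[
\hom_B(Y,S(\ti))>\ext_{B_C}(Y,S(\ti))\qquad\text{for all }\ti .
\]
Let $r$ be so large that $Y$ is a $B_r$-module, and let $P_1\to P_0\to Y\to0$ be a minimal projective presentation over $B_r$. The multiplicity of $B_re_\ti$ in $P_0$ is $\hom_B(Y,S(\ti))$. Its multiplicity in $P_1$ is $\ext_{B_r}(Y,S(\ti))\leq\ext_{B_C}(Y,S(\ti))$. Hence
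\begin{equation}\label{eq:split}
P_0\cong P_1\oplus B_r\oplus P'
\end{equation}
for some $P'$. It follows that $\dim B_r\leq\dim P_0-\dim P_1\leq\dim Y$. This bound does not depend on $r$, so $\fA^!_\red$ is defined. It has projective kernel by Lemma \ref{lem:redkernel}.

Now take $r$ with $B_r=B_\red$, and let $\Omega$ be the image of $P_1$ in $P_0$. Since $F(Y)$ is projective, $F(P_0)\cong P\oplus F(\Omega)$. By Lemma \ref{lem:nilpotent}(i), $\Ext^1_L(FP_0,FZ)=0$ for all $Z\in\cS$, so the same holds for the summand $F(\Omega)$. Therefore $F(P_1)\to F(\Omega)$ splits, say $F(P_1)\cong F(\Omega)\oplus Q$. Together with \eqref{eq:split} this gives
\[
P\oplus F(\Omega)\cong F(\Omega)\oplus Q\oplus\Pi\oplus F(P').
\]
By the Krull--Schmidt theorem, $\Pi$ is a summand of $P$, and hence projective. It is a generator, because $P$ is a summand of $F(P_0)$, which is a summand of a power of $\Pi$. By \eqref{eq:W}, the right algebra of $\fA^!_\red$ is $\End_L(\Pi)^{\op}$, and $\Pi\otimes_{B_\red}S(\ti)\cong\Delta(\ti)$. So $\fA^!_\red$ realises $(L,\Delta)$ via $\Pi$. It is regular by Lemma \ref{lem:nilpotent}(i).

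(ii) Write $\wt\fB=(\wt B,\wt W)$ and $\wt J=\rad\wt B$. The right $\wt B$-module $\wt\Pi$ is projective, and we fix an isomorphism of $L$-$\LL$-bimodules $\wt\Pi/\wt\Pi\wt J\cong A$. Let $z\in\wt\Pi$ be a preimage of $1$ which commutes with $\LL$. The map
\[
A\otimes\wt B\to\wt\Pi,\qquad a\otimes b\mapsto azb,
\]
is a map of projective right $\wt B$-modules which is bijective modulo $\wt J$. So it is bijective. Use it to write $d(z)=-\gamma(z)$ with $\gamma(z)\in\oV\otimes\wt B$, where $d$ is the differential of the $L$-module $\wt\Pi$. The element $\gamma(z)$ commutes with $\LL$. It lies in $\oV\otimes\wt J$, since $d(1)=0$ in the $L$-module $A$.

We claim that $z$ can be chosen with $\gamma(z)\in C\otimes\wt J$. Suppose that $\gamma(z)\in C\otimes\wt J+\oV\otimes\wt J^s$ for some $s\geq1$. Choose $g=\sum_ka_k\otimes b_k\in A\otimes\wt J^s$, commuting with $\LL$, such that $\gamma(z)-(\partial_0\otimes1)g\in C\otimes\wt J$. For $z'=z+\sum_ka_kzb_k$ we have
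\[
d(z')=d(z)+\sum_k\partial_0(a_k)\otimes zb_k+\sum_ka_k\,d(z)\,b_k .
\]
Modulo $\wt J^{s+1}$ the last sum vanishes, and $z$ may be replaced by $z'$ in the other terms. Thus $\gamma(z')\equiv\gamma(z)-(\partial_0\otimes1)g$ modulo $\oV\otimes\wt J^{s+1}$. Since $\wt J$ is nilpotent, the claim follows by induction.

For such a $z$, the $L$-module structure on $A\otimes\wt B$ corresponds to a $B$-module structure on $\wt B$ which commutes with right multiplication. It is given by the $\LL$-algebra homomorphism $\theta\colon B\to\wt B$ with $\theta(\xi)=(\xi\otimes1)\gamma(z)$. As $\theta(C^\perp)=0$ and $\theta(\fm)\subseteq\wt J$, it factors through $B_\red$. Moreover, $\wt\Pi\cong F(\wt B)$ as $L$-$\wt B$-bimodules.

The composite
\[
\Ext^1_{\wt B}(S(\tl),S(\ti))\to\Ext^1_{B_\red}(S(\tl),S(\ti))\to\Ext^1_L(\Delta(\tl),\Delta(\ti))
\]
is bijective, because $\wt\fB$ is regular. So the first map is injective. This means that $\theta$ maps $\fm$ onto $\wt J/\wt J^2$, and hence $\theta$ is surjective. In particular $\hom_B(\wt B,S(\ti))=1$. By Lemma \ref{lem:nilpotent}(iii) and the case of equality in \eqref{eq:count},
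\[
\hom_B(\wt B,S(\ti))-\ext_{B_\red}(\wt B,S(\ti))=1 .
\]
So $\ext_{B_\red}(\wt B,S(\ti))=0$ for all $\ti$, and $\wt B$ is a projective $B_\red$-module. The kernel of $B_\red\to\wt B$ is then a direct summand contained in the radical, and hence zero.

Identify $\wt B$ with $B_\red$, and $\wt\Pi$ with $\Pi$. By Lemma \ref{lem:BB}(i) and \eqref{eq:W}, both $\wt W$ and $W_\red$ represent the bifunctor $\Hom_L(F-,F-)$, compatibly with composition and identities. By Yoneda's lemma they are isomorphic as corings, and both right algebras act on $\Pi$ as $\End_L(\Pi)^{\op}$.
\end{proof}

Since $A$ was not required to be elementary, the theorem applies to an arbitrary family of modules.

\begin{cor}\label{cor:realisation}
Let $\Lambda$ be a finite dimensional algebra and $\Delta=(\Delta(\mathtt{1}),\dots,\Delta(\mathtt{n}))$ any family of non-zero objects of $\modu\Lambda$. Then $(\Lambda,\Delta)$ is realised by a bocs if and only if it is positive. In this case it is realised by a regular bocs, which is unique up to isomorphism.
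\end{cor}

\begin{proof}
Let $M=\bigoplus_\ti\Delta(\ti)$ and $A=\End_\kk(M)^{\op}$, with $e_\ti$ the projection onto $\Delta(\ti)$. Put $L=A\otimes_\kk\Lambda$. The functor $\Hom_\kk(M,-)$ is a Morita equivalence $\modu\Lambda\to\modu L$. It sends $\Delta(\ti)$ to an $L$-module whose underlying $A$-module is $Ae_\ti$. Since ${}_AL$ is free, $V=\Hom_A({}_AL,{}_AA)$ is an $A$-coring with $V_A$ projective and with left algebra $L$, see \cite[17.11]{BW03}. By Section \ref{sec:bocses}, the $L$-module structures on the $Ae_\ti$ come from a grouplike. Now apply Theorem \ref{thm:reduced} to $(A,V)$.
\end{proof}

\begin{ex}
In Example \ref{ex:running} we have $\partial_0(A)=\kk(\psi a+b\varphi)$, so we may take $C=E$. Then $B_\red=B/(\wh{\psi a})$ has dimension $7$. This agrees with the result of regularisation in \cite[Section 9]{BK18}.
\end{ex}

\section{Koszul duality as an involution}\label{sec:involution}

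To compare normal bocses we need to keep track of grouplikes.

\begin{lem}\label{lem:grouplike}
Let $\omega,\omega'$ be grouplikes of a bocs $(A,V)$. Suppose that they define isomorphic left comodule structures on every $Ae_\ti$, or isomorphic right comodule structures on every $e_\ti A$. Then some automorphism of $(A,V)$ maps $\omega$ to $\omega'$.
\end{lem}

\begin{proof}
By symmetry we consider the first case. The isomorphisms are right multiplications by units $u_\ti\in e_\ti Ae_\ti$, and $u=\sum_\ti u_\ti$ satisfies $u\omega'=\omega u$. Conjugation by $u$ fixes $\LL$ and is the required automorphism.
\end{proof}

\begin{thm}\label{thm:involution}
Let $\fA$ be a positive elementary normal bocs with projective kernel, and let $\fB=\fA^!_\red$ with grouplike $\omega^!$.
\begin{enumerate}[(i)]
\item Up to isomorphism, the normal bocs $\fB$ does not depend on the choice of $C$.
\item $\fB^{\op}$ is positive, and $\fB^!_\red$ is defined.
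\item If $\fA$ is regular, then $\fB^!_\red\cong\fA$ as normal bocses.
\item If $\fA^{\op}$ is also positive, then $L_\fB$ is Morita equivalent to $R_\fA$.
\end{enumerate}
In particular, $\fA\mapsto(\fA^!_\red)^{\op}$ is an involution on the isomorphism classes of positive regular normal bocses.
\end{thm}

\begin{proof}
Write $B'=B_\red$, and let $\Pi=A\otimes B'$ be the $L_\fA$-$R_\fB$-bimodule of Theorem \ref{thm:reduced}. By \eqref{eq:omega}, an element $r\in R_\fB$ acts on $\LL\otimes_A\Pi=B'$ by $b\mapsto r(\omega^!b)$. Hence
\begin{equation}\label{eq:symmetric}
e_\ti\LL\otimes_A\Pi\cong e_\ti B'\ \text{ over }R_\fB,\qquad\Pi\otimes_{B'}S(\ti)\cong Ae_\ti\ \text{ over }L_\fA,
\end{equation}
where the right hand sides carry the module structures defined by $\omega^!$ and $\omega$. The first isomorphism, Theorem \ref{thm:reduced}(ii) and Lemma \ref{lem:grouplike} give (i).

Now regard $\Pi$ as a Morita bimodule over $R_\fB^{\op}=L_{\fB^{\op}}$ on the left and $L_\fA^{\op}=R_{\fA^{\op}}$ on the right. The first isomorphism in \eqref{eq:symmetric} says that $\fA^{\op}$ realises $(L_{\fB^{\op}},(e_\ti B')_\ti)$ via $\Pi$. By Theorem \ref{thm:reduced}, $\fB^{\op}$ is positive and $(\fB^{\op})^!_\red$ is defined. By Remark \ref{rmk:op}, its opposite is $\fB^!_\red$. This proves (ii).

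If $\fA$ is regular, then so is $\fA^{\op}$. Theorem \ref{thm:reduced}(ii) then gives an isomorphism $\fA^{\op}\cong(\fB^{\op})^!_\red$ which identifies the two Morita bimodules. On each side, the right comodules defined by the grouplike are obtained by tensoring the Morita bimodule with the simple $B'$-modules. For $\fA^{\op}$ this is the second isomorphism in \eqref{eq:symmetric}. For $(\fB^{\op})^!_\red$ it is the first one, applied to $\fB^{\op}$ in place of $\fA$. So (iii) follows from Lemma \ref{lem:grouplike}.

Finally, (iv) is Theorem \ref{thm:reduced}(i) for $\fA^{\op}$, combined with Remark \ref{rmk:op}.
\end{proof}

\begin{rmk}
We do not know whether the hypothesis in (iv) follows from the positivity of $\fA$. It holds for the bocses of stratified algebras considered next.
\end{rmk}

\section{Stratified algebras and bocses with oriented cycles}\label{sec:applications}

\subsection{Mixed stratified algebras}

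Let $\kk$ be algebraically closed. Let $\Lambda$ be a finite dimensional algebra whose simple modules are labelled by $\{\mathtt{1},\dots,\mathtt{n}\}$, with projective covers $P(\ti)$ and injective hulls $I(\ti)$. Fix a preorder $\preceq$ on the labels, with strict part $\prec$ and equivalence relation $\sim$. Fix also a sign $\sigma(\ti)\in\{+,-\}$ which is constant on equivalence classes.

If $\sigma(\ti)=+$, let $\Delta(\ti)$ be the largest quotient of $P(\ti)$ whose composition factors have labels $\preceq\ti$. Let $\nabla(\ti)$ be the largest submodule of $I(\ti)$ whose composition factors, apart from the socle, have labels $\prec\ti$. If $\sigma(\ti)=-$, let $\Delta(\ti)$ be the largest quotient of $P(\ti)$ whose composition factors, apart from the top, have labels $\prec\ti$. Let $\nabla(\ti)$ be the largest submodule of $I(\ti)$ whose composition factors have labels $\preceq\ti$. The algebra is \emphbf{mixed stratified}, with standard modules $\Delta(\ti)$, if each $P(\ti)$ is filtered by modules $\Delta(\tl)$ with $\tl\succeq\ti$. These are the $\varepsilon$-stratified algebras of J. Brundan and C. Stroppel. We use the following results from \cite[Sections 3 and 4]{BS24}.

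\begin{enumerate}[(S1)]
\item $\Lambda^{\op}$ is mixed stratified for $\preceq$ and $-\sigma$, with standard modules $\DD\nabla(\ti)$.
\item $\hom_\Lambda(\Delta(\tl),\nabla(\ti))=\delta_{\ti\tl}$. A finite dimensional module $M$ lies in $\cF(\nabla)$ if and only if $\Ext^1_\Lambda(\Delta(\tl),M)=0$ for all $\tl$.
\item Let $T\in\cF(\Delta)\cap\cF(\nabla)$ contain every indecomposable object of this category as a summand. Then the \emphbf{Ringel dual} $\End_\Lambda(T)^{\op}$ is mixed stratified for $\succeq$ and $-\sigma$, with standard modules $\Hom_\Lambda(T,\nabla(\ti))$.
\end{enumerate}

By (S2), the multiplicity of $\Delta(\tl)$ in a filtration of $P(\tm)$ is $n_{\tl\tm}=\hom_\Lambda(P(\tm),\nabla(\tl))$. Put
\[
M_{\ti\tm}=\hom_\Lambda(P(\tm),\Delta(\ti))-\sum_\tl w_{\ti\tl}n_{\tl\tm}.
\]

\begin{lem}\label{lem:triangular}
If $\Lambda$ is mixed stratified, then $M_{\ti\tm}=\delta_{\ti\tm}$ unless $\tm\prec\ti$. In particular, $(\Lambda,\Delta)$ is positive.
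\end{lem}

\begin{proof}
A non-zero term in the sum requires $\tm\preceq\tl\preceq\ti$. So $M_{\ti\tm}=0$ unless $\tm\preceq\ti$. Let $\tm\sim\ti$, so that only $\tl\sim\ti$ contribute. If $\sigma(\ti)=+$, then $n_{\tl\tm}=\delta_{\tl\tm}$ and
\[
\hom_\Lambda(P(\tm),\Delta(\ti))=\hom_\Lambda(\Delta(\tm),\Delta(\ti))=\delta_{\ti\tm}+w_{\ti\tm}.
\]
If $\sigma(\ti)=-$, then $\hom_\Lambda(P(\tm),\Delta(\ti))=\delta_{\ti\tm}$ and $w_{\ti\tl}=0$. In both cases $M_{\ti\tm}=\delta_{\ti\tm}$. We can now choose positive integers $u_\ti$ recursively such that $u_\ti+\sum_{\tm\prec\ti}M_{\ti\tm}u_\tm>0$. Then $P=\bigoplus_\tm P(\tm)^{u_\tm}$ satisfies \eqref{eq:positive}.
\end{proof}

\begin{thm}\label{thm:stratified}
Let $\Lambda$ be mixed stratified.
\begin{enumerate}[(i)]
\item $(\Lambda,\Delta)$ is realised by a regular bocs $\fA=(A,V)$, unique up to isomorphism. It has a grouplike for which the right $R_\fA$-module $e_\ti A$ corresponds to $\DD\nabla(\ti)$.
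\item $L_\fA$ is a Ringel dual of $\Lambda$, with standard modules $Ae_\ti$.
\item $\fA^!_\red$ is the regular bocs realising the Ringel dual with its standard modules. Its left algebra is Morita equivalent to $\Lambda$, and its reduced Koszul dual is isomorphic to $\fA$.
\item $\fA^!$ is finite dimensional, and its right algebra is Morita equivalent to the Ringel dual of $\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Existence and uniqueness follow from Lemma \ref{lem:triangular} and Corollary \ref{cor:realisation}. We may assume $\Lambda=R=R_\fA$. By (S2), the functor
\[
\DD\nabla(\ti)\otimes_A-\cong\DD\Hom_R(R\otimes_A-,\nabla(\ti))
\]
is exact on $\modu A$ and sends $S(\tl)$ to a space of dimension $\delta_{\ti\tl}$. So $\DD\nabla(\ti)\cong e_\ti A$ as right $A$-modules. By Section \ref{sec:bocses}, the resulting right $R$-module structures on the $e_\ti A$ come from a grouplike $\omega$.

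(ii) Let $T=R\otimes_A\DD A\in\cF(\Delta)$. By Lemma \ref{lem:BB}(i), $\Ext^1_R(\Delta(\tl),T)=0$, so $T\in\cF(\nabla)$. By the same lemma and induction on the length of a filtration, every object of $\cF(\Delta)$ is induced from $A$. It therefore embeds into a power of $T$ with cokernel in $\cF(\Delta)$. For an object of $\cF(\Delta)\cap\cF(\nabla)$ this embedding splits, so $T$ is as in (S3). We have
\begin{gather*}
\End_R(T)^{\op}\cong\End_\fA(\DD A)^{\op}\cong\End_{\fA^{\op}}(A)=L_\fA,\\
\Hom_R(T,\nabla(\ti))\cong\DD(e_\ti A\otimes_RT)\cong Ae_\ti .
\end{gather*}
An endomorphism $f\in\End_\fA(\DD A)$ acts on $A\otimes_RT=\DD A$ by $f(\omega)$. So $l\in L_\fA$ acts on $Ae_\ti$ by $a\mapsto l(a\omega)$, as required.

(iii) By (ii) and Lemma \ref{lem:triangular}, $\fA$ is positive. By (i), (S1) and the same lemma, $\fA^{\op}$ is positive. Apply Theorems \ref{thm:reduced} and \ref{thm:involution}.

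(iv) Write $Re_\tl\cong\bigoplus_\tm P(\tm)^{q_{\tm\tl}}$. Counting standard factors gives
\[
\dim e_\ti Ae_\tl=\sum_\tm n_{\ti\tm}q_{\tm\tl}.
\]
Since $\fA$ is regular, $d_{\ti\tl}=w_{\ti\tl}$, and Lemma \ref{lem:BB}(ii) says that $(q_{\tm\tl})$ is the inverse of $(M_{\ti\tm})$. By Lemma \ref{lem:triangular}, $q_{\tm\tl}=\delta_{\tm\tl}$ unless $\tl\prec\tm$. So $e_\ti Ae_\tl=0$ unless $\tl\preceq\ti$, and $\dim e_\ti Ae_\tl=n_{\ti\tl}$ for $\tl\sim\ti$. With $J=\rad A$ we obtain
\begin{equation}\label{eq:order}
\begin{aligned}
e_\ti Je_\tl\neq0\ &\Longrightarrow\ \tl\prec\ti,\ \text{ or }\ \tl\sim\ti\text{ and }\sigma(\ti)=-,\\
d_{\ti\tl}\neq0\ &\Longrightarrow\ \tl\prec\ti,\ \text{ or }\ \tl\sim\ti\text{ and }\sigma(\ti)=+ .
\end{aligned}
\end{equation}
The space $\oV J$ is spanned by products containing both a generator of $\oV$ and an element of $J$. By \eqref{eq:order}, such a product cannot stay inside one equivalence class. So $e_\ti\oV Je_\tl\neq0$ implies $\tl\prec\ti$, and Theorem \ref{thm:basis}(iii) applies.
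\end{proof}

For standardly stratified algebras, the existence of a bocs realising $(\Lambda,\Delta)$ goes back to \cite{KKO14,BPS23,Got22}.

\subsection{Bocses with oriented cycles}

In both of the following examples $\partial=0$. That is, $V=A\omega\oplus\oV$ as bimodules, $\omega$ commutes with $A$, and $\mu(v)=\omega\otimes v+v\otimes\omega$ for $v\in\oV$. Such an elementary bocs with projective kernel is regular, because $\hom_\fA(S(\tl),S(\ti))=\delta_{\ti\tl}+d_{\ti\tl}$.

\begin{ex}\label{ex:cycle}
Let $A$ be the path algebra of the quiver with vertices $\mathtt{1},\mathtt{2},\mathtt{3}$ and a single arrow $x\colon\mathtt{1}\to\mathtt{2}$. Let $\oV$ be the projective bimodule generated by dashed arrows $\varphi\colon\mathtt{2}\to\mathtt{3}$ and $\psi\colon\mathtt{3}\to\mathtt{1}$. The three arrows form an oriented cycle. By \eqref{eq:order}, the modules $R\otimes_AS(\ti)$ are not the standard modules of any mixed stratification.

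Nevertheless, $\oV J=\kk\,\varphi x$ has zero tensor square. By Theorem \ref{thm:basis}, $B$ has dimension $8$ and $R_{\fA^!}$ is Morita equivalent to $L$. As $\partial=0$, we have $C=\oV$ and $B$ is graded by word length. So $\fA^!=\fA^!_\red$ realises $(L,(Ae_\ti)_\ti)$, and $\fA$ is positive.

The kernel of $\fA^!$ is $\oW=B\otimes\kk\wh x\otimes B$, and $\wh\psi\otimes\wh x\otimes\wh\varphi$ is a non-zero element of $e_{\mathtt{3}}\oW(\rad B)e_{\mathtt{3}}$. So $(\fA^!)^!$ is infinite dimensional, whereas $(\fA^!)^!_\red\cong\fA$ by Theorem \ref{thm:involution}. Thus the reduced Koszul dual can exist when the unreduced one is infinite dimensional.
\end{ex}

\begin{ex}\label{ex:none}
Let $\mathtt{n}=1$, $A=\kk[x]/(x^2)$ and $\oV=A\otimes_\kk A$. The elements of $L$ vanishing at $\omega$ form an ideal of square zero with quotient $A$. So $L$ is a local algebra of dimension $6$, and $\End_L(A)\cong A$ has dimension $2$. Every projective generator is of the form $P=L^r$, and any filtration of it by copies of $A$ has $3r$ factors. Condition \eqref{eq:positive} reads $2r>3r$, which is false. By Corollary \ref{cor:necessary}, no elementary bocs with projective kernel realises $(L,A)$, however it is constructed.
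\end{ex}

\end{document}
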